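\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fp}{\mathfrak{p}}
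\newcommand{\be}{\mathbf{e}}

\title{Kummer--Artin--Schreier--Witt Theory over Optimal Base Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Artin--Schreier--Witt isogeny of length $s$ is known to lift to $\Z_{(p)}[\zeta_{p^s}]$. We determine how far the roots of unity can be removed. Let $R$ be a normal domain in which $p$ is not invertible, with fraction field $K$ of characteristic $0$, and write $[K(\zeta_{p^s}):K]=mp^a$ with $p\nmid m$. We prove that the isogeny has an affine lift over $R$ inducing all unramified $\Z/p^s$-covers of semilocal $R$-algebras if and only if $\varphi(m)p^a\le s$. Over a Dedekind domain we classify the generic fibers of these lifts. For odd $p$, the same inequality is necessary for the existence of any affine lift. For $p=2$ there are exceptions, and we find all of them over complete discrete valuation rings with algebraically closed residue field.
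\end{abstract}

\maketitle

\section{Introduction}

The lifting problem asks which Galois covers in characteristic $p$ are reductions of covers in characteristic $0$. For the group $G=\Z/p^s$, unramified covers in characteristic $p$ are locally pulled back from the Artin--Schreier--Witt sequence
\begin{equation}\label{eqASW}
0\longrightarrow G\longrightarrow W_s\xrightarrow{\ \wp\ } W_s\longrightarrow 0,\qquad \wp=1-F,
\end{equation}
where $W_s$ is the group of Witt vectors of length $s$. So one would like to lift \eqref{eqASW} itself, over a ring that is as small as possible. A lift was found for $s=1$ in \cite{Wa,SOS}, and for all $s$ by Sekiguchi and Suwa \cite{SS}; see also \cite{MRT}. Dang and Nguyen-Dang gave a new construction based on the work of Matsuda \cite{Ma}.

\begin{theorem}[{\cite{SS}, \cite[Theorems 1.1 and 1.2]{DN}}]\label{thmknown}
Over $\Z_{(p)}[\zeta_{p^s}]$, the sequence \eqref{eqASW} lifts to an isogeny of smooth affine group schemes with kernel $G$, whose generic fiber is an isogeny of split tori. Every unramified $G$-cover of a flat local algebra is a pullback of this isogeny.
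\end{theorem}

A split torus has a rational point of order $p^s$ only if the field contains $\zeta_{p^s}$. For $s=1$, Suwa \cite{Su08} used a nonsplit torus to obtain a lift over $\Z[\zeta_p+\zeta_p^{-1}]$. In this paper we find, for all $p$ and $s$, the exact condition on the base ring.

\begin{definition}
A \emph{resolution of dimension $d$} over a ring $R$ is an exact sequence
\begin{equation}\label{eqres}
0\longrightarrow G\longrightarrow\cW\longrightarrow\cV\longrightarrow0,
\end{equation}
where $\cW$ and $\cV$ are smooth affine commutative $R$-group schemes with connected fibers of dimension $d$. It is \emph{universal} if every $G$-torsor over a semilocal $R$-algebra, flat or not, is a pullback of $\cW\to\cV$. It is a \emph{lift} of \eqref{eqASW} if $d=s$ and its geometric fibers of characteristic $p$ are isomorphic to \eqref{eqASW}. It has \emph{Witt reduction} if $d\ge s$ and its base change to $R/pR$ is isomorphic to the sequence defined by the isogeny $\wp\times\mathrm{id}$ of $W_s\times\Ga^{d-s}$.
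\end{definition}

For a field $K$ of characteristic $0$, put
\[
\delta=\delta(K,p^s):=\varphi(m)\,p^a,\qquad\text{where }[K(\zeta_{p^s}):K]=mp^a,\quad p\nmid m,
\]
and $\varphi$ is Euler's function.

\begin{theorem}\label{thmmain}
Let $R$ be a normal domain with fraction field $K$ of characteristic $0$, and suppose $p\notin R^\times$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a universal resolution of dimension $d$ over $R$.
\item There is a universal resolution of dimension $d$ over $R$ which has Witt reduction and whose generic fiber is an isogeny of tori.
\item $d\ge\max(s,\delta)$.
\end{enumerate}
In particular, \eqref{eqASW} has a universal lift over $R$ if and only if $\delta\le s$.
\end{theorem}

Thus every such $R$ carries a unified theory, and we know its least dimension. Over $\Z$ this dimension is $\varphi(p-1)p^{s-1}$.

Dropping universality rarely allows a smaller base ring. Let $L=K(\zeta_{p^s})$ and $\Gamma=\Gal(L/K)\subset(\Z/p^s)^\times$. We call the \emph{special case} the one where $p=2$, $s\ge2$ and $-1\in\Gamma$.

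\begin{theorem}\label{thmnonuniversal}
Let $R$ be as in Theorem~\ref{thmmain}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Outside the special case, every resolution over $R$ has dimension at least $\max(s,\delta)$. In the special case, it has dimension at least $\max(s,\delta/2)$.
\item In the special case, suppose that $R$ is a discrete valuation ring which is totally ramified in $L$. Let $e_L$ be the absolute ramification index of $L$. Then the least dimension of a resolution over $R$ is $\max(s,\delta/2)$ if $2^s\mid e_L$, and $\max(s,\delta)$ otherwise. It is attained by a resolution with Witt reduction.
\end{enumerate}
\end{theorem}

These theorems decide whether \eqref{eqASW} lifts over any given complete discrete valuation ring of mixed characteristic with algebraically closed residue field, which is the usual setting of the lifting problem. They also apply to the subfields of $\Q(\zeta_{p^s})$, where $p$ is totally ramified and $e_L=\varphi(p^s)$.

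\begin{corollary}\label{corcyclo}
Let $K\subset\Q(\zeta_{p^s})$, and let $R$ be the ring of integers of $K$ or its localization at $p$. Then \eqref{eqASW} lifts over $R$ if and only if $\delta\le s$, and in that case it has a universal lift. In particular:
\begin{enumerate}[label=\textup{(\roman*)}]
\item it always lifts over $\Z[\zeta_{p^s}+\zeta_{p^s}^{-1}]$;
\item for $1\le b\le s$, it lifts over $\Z[\zeta_{p^b}]$ if and only if $b\ge s-\lfloor\log_p s\rfloor$;
\item it lifts over $\Z$ if and only if $p^s\le4$.
\end{enumerate}
\end{corollary}

The existence part of Theorem~\ref{thmmain} comes from a stronger statement: every Kummer theory over $K$ of dimension at least $s$ degenerates to Artin--Schreier--Witt theory, with no extension of the base.

\begin{theorem}\label{thmgeneric}
Let $R$ be a Dedekind domain with fraction field $K$ of characteristic $0$, and suppose $p\notin R^\times$. Let $T$ be a connected affine commutative $K$-group of dimension $d\ge s$, and let $t\in T(K)$ have order $p^s$. The following are equivalent.
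\begin{enumerate}[label=\textup{(\alph*)}]
\item $T\to T/\langle t\rangle$ is the generic fiber of a universal resolution over $R$ with Witt reduction.
\item Every $G$-torsor over a field containing $K$ is a pullback of $T\to T/\langle t\rangle$.
\item The map of Galois modules $X^*(T)\to\mu_{p^s}$, $x\mapsto x(t)$, factors through a permutation module.
\end{enumerate}
\end{theorem}

The constructions in \cite{SS,DN} add one coordinate at a time, following a flag of subtori. Our tori need not have such a flag. Instead we lift \eqref{eqASW} to a $p$-adic formal group scheme $\fW$ over $\Z_p$ whose only torsion points are those of $G$. We map $\fW$ to a model of $T$ by an exponential with coefficients in the group ring $\Z_p[G]$. Then we blow up the model along the image of $\fW$ until the map becomes an isomorphism. The argument does not use Theorem~\ref{thmknown}.

\begin{remark}
Several ingredients are borrowed. The exponential is a group ring version of the splitting functions of Dwork, Matsuda \cite{Ma} and Pulita \cite{Pu}, and the idea of algebraizing Matsuda's series is that of \cite{DN}. Factoring a map of models into blowups goes back to Waterhouse and Weisfeiler \cite{WW}. The unit group of a group algebra was used to describe covers by Serre \cite[Chapter VI]{Se88}, and over rings by Suwa \cite{Su17}. Over fields, the number $\delta$ and a torus of that dimension come from Ledet's upper bound for essential dimension \cite{Le,FF}. Bounding the torsion of a torus by cyclotomic polynomials is a classical method; compare \cite[\S5]{Se07}. The special case is the one behind Wang's counterexample \cite{Wang}. A ring-theoretic approach to cyclic extensions in mixed characteristic is given by Saltman \cite{Sa}.
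\end{remark}

\begin{remark}
We consider only affine group schemes. Also, in the special case, over rings not covered by Theorem~\ref{thmnonuniversal}(b), we do not determine the least dimension of a resolution that is not required to be universal. It lies between $\max(s,\delta/2)$ and $\max(s,\delta)$.
\end{remark}

\subsection{Outline}
Section~\ref{secbackground} collects facts on torsors, tori and their models. Section~\ref{secformal} constructs $\fW$ and the exponential, and Section~\ref{secalg} algebraizes $\fW$. In Section~\ref{secuniv} we prove Theorem~\ref{thmgeneric}. Section~\ref{secdim} proves Theorem~\ref{thmmain} and Theorem~\ref{thmnonuniversal}(a). Section~\ref{secspecial} proves Theorem~\ref{thmnonuniversal}(b).

\subsection{Notations}
We fix $p$ and $s\ge1$, and write $\zeta=\zeta_{p^s}$. The generator $1$ of $G$ is written $\gamma$ when it is regarded as an element of a group ring, and $\sigma$ when it acts on the coordinate ring of a $G$-torsor. The field $K$ has characteristic $0$, and $\chi\colon\Gal(\overline K/K)\to\Gamma$ is the cyclotomic character modulo $p^s$.

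A hat denotes $p$-adic completion, for rings and for schemes. We write $A\langle x\rangle$ for the $p$-adic completion of $A[x]$. If $\Lambda$ is a finite locally free commutative $R$-algebra, then $\U(\Lambda)$ is the $R$-group scheme $B\mapsto(\Lambda\otimes_RB)^\times$. It is smooth and affine, with connected fibers.

\section{Background}\label{secbackground}

\subsection{Artin--Schreier--Witt theory and normal bases}\label{sectorsors}
Consider a resolution \eqref{eqres}, and let $t\in\cW(R)$ be the image of $1\in G$. A $G$-torsor $\spec C\to\spec B$ is a pullback of $\cW\to\cV$ if and only if it admits an equivariant map to $\cW$, that is, a point
\begin{equation}\label{eqequivariant}
z\in\cW(C)\quad\text{with}\quad\sigma(z)=z\cdot t .
\end{equation}
Such a point exists whenever $\mathrm H^1(\spec B,\cW)=0$. We use this in two cases.

If $B$ is an $\mathbb F_p$-algebra, then $\mathrm H^1(\spec B,W_s)=0$. So there is $y\in W_s(C)$ with $\sigma(y)=y+1$.

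If $B$ is semilocal, then $\mathrm H^1(\spec B,\U(R[G]))=\operatorname{Pic}(B[G])=0$. So there is $u\in C[G]^\times$ with $\sigma(u)=u\gamma$, and the torsor is a pullback of $\U(R[G])\to\U(R[G])/G$. This is the normal basis theorem.

\subsection{Kummer theory for tori}
A connected affine commutative $K$-group is a product $T=T_0\times\Ga^l$, where $T_0$ is a torus. Let $X=X^*(T)=X^*(T_0)$ be its lattice of characters over $\overline K$. Points $t\in T(K)$ of order $p^s$ correspond to Galois-equivariant surjections
\[
\alpha_t\colon X\longrightarrow\mu_{p^s},\qquad x\longmapsto x(t).
\]
A \emph{permutation module} is a free abelian group with a basis permuted by $\Gal(\overline K/K)$.

\begin{proposition}\label{propfield}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $G$-torsor over a field containing $K$ is a pullback of $T\to T/\langle t\rangle$.
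\item The map $\alpha_t$ factors through a permutation module.
\item There is a homomorphism $\U(K[G])\to T$ sending $\gamma$ to $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
The character lattice of $\U(K[G])$ is $\Z[\mu_{p^s}]$, and $\alpha_\gamma$ sends the basis element $[\xi]$ to $\xi$. Any map from a permutation module to $\mu_{p^s}$ factors through $\alpha_\gamma$: send a basis element with image $\xi$ to $[\xi]$. Hence (ii) implies (iii). The normal basis theorem shows that (iii) implies (i).

Assume (i). Let $\mathbb A$ be the affine space of the regular representation of $G$ over $K$. Applying (i) to $K(\mathbb A)/K(\mathbb A)^G$, we get $z\in T(K(\mathbb A))$ with $\sigma(z)=zt$. Let $M$ be the group of nonzero eigenfunctions of $\sigma$ in $\overline K(\mathbb A)$, modulo constants. Then $\alpha_t$ is the composite of the map $X\to M$, $x\mapsto x(z)$, with the eigenvalue map $M\to\mu_{p^s}$. Taking divisors identifies $M$ with the group of $G$-invariant divisors on $\mathbb A_{\overline K}$. The sums of the $G$-orbits of prime divisors form a basis of this group, and the Galois group permutes them. This proves (ii).
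\end{proof}

\subsection{N\'eron models and dilatations}\label{secneron}
Let $R$ be a Dedekind domain with fraction field $K$. By a \emph{model} of $T$ we mean a smooth affine $R$-group scheme with connected fibers and generic fiber $T$.

The torus $T_0$ has a N\'eron lft-model over $R$ \cite[\S10.1, Proposition~6]{BLR}. Its identity component $\cT_0$ is smooth, separated and of finite type, with affine generic fiber. It is therefore affine \cite[Proposition~2.3.1]{An}. We call $\cT_0\times\Ga^l$ the \emph{standard model} of $T$. By the N\'eron mapping property, every homomorphism $\U(\Lambda)_K\to T_0$ extends to $\U(\Lambda)\to\cT_0$.

Let $\cT$ be any model, let $\fp$ be a maximal ideal of $R$ with residue field $k$, and let $H\subset\cT_k$ be a smooth connected closed subgroup of codimension $c$. If $I\subset\cO(\cT)$ is the ideal of $H$, the \emph{dilatation} along $H$ is $\cT'=\spec\cO(\cT)[\fp^{-1}I]$. By \cite[\S3.2, Propositions 1--3]{BLR}, it is a smooth group scheme, and $\cT'\to\cT$ is an isomorphism away from $\fp$. Moreover, for every flat $R$-algebra $A$,
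\begin{equation}\label{eqdil}
\cT'(A)=\{z\in\cT(A): z\bmod\fp\in H(A/\fp A)\}.
\end{equation}
In local coordinates, the dilatation divides $c$ equations of $H$ by a uniformizer. So $\cT'_k$ is an $\mathbb A^c$-bundle over $H$, and $\cT'$ is again a model. Applying \eqref{eqdil} to the dual numbers, we see that $\Lie\cT'$ is the preimage of $\Lie H$ in $\Lie\cT$. It has colength $c$.

\section{Constructing the formal isogeny}\label{secformal}

\subsection{The formal group scheme}
Fix $d\ge s$. Define $\psi\colon\mathbb A^s_{\Z}\to W_s$ by the Witt vector difference
\[
\psi(x_0,\dots,x_{s-1})=(x_0,\dots,x_{s-1})-(x_0^p,\dots,x_{s-1}^p).
\]
Its reduction modulo $p$ is the \'etale map $\wp$. Let $A$ be a $p$-adically complete ring. By Hensel's lemma, $x\mapsto(x\bmod p,\psi(x))$ is a bijection
\begin{equation}\label{eqfiber}
A^s\xrightarrow{\ \sim\ }\{(y,v)\in W_s(A/p)\times W_s(A):\wp(y)=v\bmod p\}.
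\end{equation}
The right side is a group, functorially in $A$. This gives a group law on $\widehat{\mathbb A}^s$, with identity $0$, for which $\psi$ is a homomorphism.

\begin{definition}
Let $\fW=\operatorname{Spf}\Z_p\langle x_0,\dots,x_{d-1}\rangle$ be the product of this formal group scheme with $\widehat{\mathbb G}_a^{\,d-s}$. We write $\oplus$ for its group law, and put $\be=(1,0,\dots,0)\in\fW(\Z_p)$.
\end{definition}

The reduction of $\fW$ modulo $p$ is $W_s\times\Ga^{d-s}$. Under \eqref{eqfiber}, the point $\be$ corresponds to $(1,0)$. So it has order $p^s$ and generates the kernel of $\psi$ on the first factor.

Composing $\psi$ with the ghost components gives homomorphisms $\ell_n\colon\fW\to\widehat{\mathbb G}_a$:
\begin{equation}\label{eqell}
\ell_n(x)=\sum_{i=0}^np^i\bigl(x_i^{p^{n-i}}-x_i^{p^{n-i+1}}\bigr)\qquad(0\le n<s).
\end{equation}
For $s\le n<d$, put $\ell_n(x)=x_n$.

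\begin{lemma}\label{lemtorsion}
The differentials of $\ell_0,\dots,\ell_{d-1}$ at $0$ are linearly independent. If $O$ is a complete discrete valuation ring of mixed characteristic $(0,p)$, then every torsion point of $\fW(O)$ is a multiple of $\be$.
\end{lemma}

\begin{proof}
The linear term of $\ell_n$ is $p^nx_n$ for $n<s$, and $x_n$ for $n\ge s$. A torsion point $x\in\fW(O)$ is killed by every $\ell_n$. Since the ghost map is injective on $W_s(O)$, we get $\psi(x)=0$, and also $x_n=0$ for $n\ge s$. As $O/p$ is local, the kernel of $\wp$ on $W_s(O/p)$ is $\Z/p^s$. Now use \eqref{eqfiber}.
\end{proof}

\subsection{The deformed exponential}
Let $E(z)=\exp\bigl(\sum_{j\ge0}z^{p^j}/p^j\bigr)\in\Z_{(p)}[[z]]$ be the Artin--Hasse series. Put
\begin{equation}\label{eqD}
D(q,x)=\frac{E(qx)\,E(x^p)}{E(x)\,E(qx^p)}
=\exp\Bigl(\sum_{j\ge0}\frac{q^{p^j}-1}{p^j}\bigl(x^{p^j}-x^{p^{j+1}}\bigr)\Bigr)\in\Z_{(p)}[q][[x]].
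\end{equation}

\begin{lemma}\label{lemD}
The series $D(1+u,x)$ lies in $1+ux+u^2\,\Z_p\langle x\rangle[[u]]$. Its value at $x=1$ is $1+u$.
\end{lemma}

\begin{proof}
Put $c_j=((1+u)^{p^j}-1)/p^j$ for $j\ge0$, and $c_{-1}=0$. The coefficient of $u^n$ in $c_j$ is $\frac1n\binom{p^j-1}{n-1}$, which tends $p$-adically to $(-1)^{n-1}/n$ as $j\to\infty$. Hence
\[
\log D(1+u,x)=\sum_{j\ge0}(c_j-c_{j-1})x^{p^j}
\]
lies in $ux+u^2\,(\Z_p\langle x\rangle[1/p])[[u]]$, and its value at $x=1$ is $\log(1+u)$. Exponentiate in the $u$-adic topology. The resulting coefficients are integral by \eqref{eqD}.
\end{proof}

Let $A$ be a $p$-adically complete ring without $p$-torsion. Let $q\in A$ be such that $q-1$ is nilpotent modulo $p$. By Lemma~\ref{lemD}, we can define
\[
\Theta_q(x)=\prod_{i=0}^{s-1}D(q^{p^i},x_i)\in A\langle x_0,\dots,x_{d-1}\rangle^\times,
\]
and we have $\Theta_q(\be)=q$ and $\Theta_1=1$.

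\begin{proposition}\label{propTheta}
Let $q,q'\in A$ be two such elements with $q^{p^s}=q'^{\,p^s}$. Then $\Theta_q/\Theta_{q'}$ is a homomorphism $\fW_A\to\widehat{\mathbb G}_{m,A}$, and it sends $\be$ to $q/q'$.
\end{proposition}

\begin{proof}
Expand each factor by \eqref{eqD} and collect the terms with $i+j=n$. Those with $n\ge s$ cancel in the quotient. By \eqref{eqell}, we obtain
\[
\Theta_q/\Theta_{q'}=\exp\Bigl(\sum_{n=0}^{s-1}\frac{q^{p^n}-q'^{\,p^n}}{p^n}\,\ell_n(x)\Bigr)\quad\text{in }A[1/p][[x]].
\]
The series defining $x\oplus x'$ have no constant term, and $\ell_n(x\oplus x')=\ell_n(x)+\ell_n(x')$. So the homomorphism identity holds in $A[1/p][[x,x']]$, and hence in its subring $A\langle x,x'\rangle$.
\end{proof}

Taking $A=\Z_p[G]$, $q=\gamma$ and $q'=1$, we obtain a homomorphism over $\Z_p$:
\begin{equation}\label{eqThetagamma}
\Theta_\gamma\colon\fW\longrightarrow\widehat{\U(\Z[G])},\qquad\Theta_\gamma(\be)=\gamma .
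\end{equation}

\section{Constructing the group scheme}\label{secalg}

In this section and the next, $R$ is a Dedekind domain with fraction field $K$ and $p\notin R^\times$. Thus $\widehat R$ is the product of the completions $\widehat R_\fp$ at the finitely many primes $\fp\mid p$. We regard $\fW$ as a formal group scheme over $\widehat R$.

Let $\cT$ be a model of a connected affine commutative $K$-group $T$ of dimension $d$, and let $t\in\cT(R)$ have order $p^s$. A homomorphism $f\colon\fW\to\widehat\cT$ is the same as a point of $\cT(\widehat R\langle x\rangle)$ satisfying $f(x\oplus x')=f(x)f(x')$. We call $f$ \emph{nondegenerate} if $\Lie f$ becomes bijective after inverting $p$.

\begin{proposition}\label{propalg}
Let $f\colon\fW\to\widehat\cT$ be a nondegenerate homomorphism with $f(\be)=t$. Then there is a map of models $\cW\to\cT$, which is an isomorphism over $R[1/p]$, such that $f$ lifts to an isomorphism $\fW\to\widehat\cW$. Moreover $t\in\cW(R)$, and $\cW\to\cW/\langle t\rangle$ defines a resolution with Witt reduction.
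\end{proposition}

\begin{proof}
\emph{Step 1: making $f$ surjective on the closed fibers.}
Let $\fp\mid p$ have residue field $k$. The image $H$ of $f_k\colon W_s\times\Ga^{d-s}\to\cT_k$ is a smooth connected closed subgroup. Suppose that it has codimension $c>0$, and let $\cT'$ be the dilatation along $H$. By \eqref{eqdil}, applied to the flat $R$-algebras $\widehat R\langle x\rangle$ and $\widehat R\langle x,x'\rangle$, the map $f$ lifts to a homomorphism $f'\colon\fW\to\widehat{\cT'}$. Likewise $t\in\cT'(R)$ and $f'(\be)=t$.

The cokernel of $\Lie f$ has finite length. By \S\ref{secneron}, the length of the cokernel of $\Lie f'$ is smaller by $c$. So after finitely many dilatations we reach a model $\cW$ and a lift $f\colon\fW\to\widehat\cW$ which is surjective on the fiber at every $\fp\mid p$.

\smallskip
\emph{Step 2: this lift is an isomorphism.}
Fix $\fp\mid p$. The map $f_k$ is a surjection of smooth connected groups of the same dimension, so it is finite and flat. Therefore $f$ is finite and flat modulo every power of $\fp$, by the fiberwise criterion for flatness. Its kernel is thus a finite flat group scheme $N$ over $\widehat R_\fp$.

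Every geometric point of the generic fiber of $N$ extends to a point over the valuation ring $O$ of a finite extension. This is a torsion point of $\fW(O)$ killed by $f$. By Lemma~\ref{lemtorsion} it is a multiple of $\be$, and it is zero because $t$ has order $p^s$. The generic fiber of $N$ is \'etale, as $K$ has characteristic $0$. Hence $N$ has rank one, and $f$ is an isomorphism.

\smallskip
\emph{Step 3: the resolution.}
The homomorphism $G\to\cW$ defined by $t$ is injective on the fibers above $p$, by Step~2. It is injective on the other fibers because $\cW[p^s]$ is \'etale and separated over $R[1/p]$. Being finite, it is a closed immersion. The quotient $\cV=\cW/G$ is smooth and affine with connected fibers, and its formation commutes with base change. Reducing $f$ modulo $p$ shows that the resolution has Witt reduction.
\end{proof}

Nondegeneracy can be achieved by a perturbation that does not move $\be$.

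\begin{lemma}\label{lemperturb}
Let $P=\U(\Lambda)\times\Ga^l$, and let $\rho\colon P\to\cT$ be a homomorphism which is surjective on generic fibers. For every homomorphism $f_0\colon\fW\to\widehat\cT$, there is a homomorphism $g\colon\fW\to\widehat P$ such that $g(\be)=1$ and $f_0\cdot(\rho\circ g)$ is nondegenerate.
\end{lemma}

\begin{proof}
Choose elements $(\lambda_n,b_n)\in\Lambda\oplus R^l=\Lie P$, for $0\le n<d$, whose images form a basis of $\Lie T$. Since $\exp(p^2z)\in\Z_p\langle z\rangle$, the formula
\[
g_1=\Bigl(\exp\bigl(p^2\textstyle\sum_n\lambda_n\ell_n\bigr),\ p^2\sum_nb_n\ell_n\Bigr)
\]
defines a homomorphism $\fW\to\widehat P$ killing $\be$. By Lemma~\ref{lemtorsion}, $\rho\circ g_1$ is nondegenerate. So for each $\fp\mid p$, the determinant of $\Lie f_0+j\Lie(\rho\circ g_1)$ over $\widehat R_\fp$ is a nonzero polynomial in $j$. Choose an integer $j$ which is a root of none of these polynomials, and put $g=g_1^{\,j}$.
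\end{proof}

\begin{remark}
The triangular coordinates of \cite{SS,DN} appear when the torus is split. Take $R=\Z[\zeta]$, $d=s$, $\cT=\Gm^s$, and put $\zeta_{p^j}=\zeta^{p^{s-j}}$, $\pi=\zeta-1$ and $\lambda=\zeta_p-1$. Let $f$ have components $Z_j=\Theta_{\zeta_{p^{j+1}}}$ for $0\le j<s$. Then $Z_j=A_j(x_0,\dots,x_{j-1})D(\zeta_p,x_j)$ with $A_j\equiv1\pmod\pi$, so $f$ is nondegenerate. Inductively, choose a polynomial $E_{j+1}$ over $R$ with $E_{j+1}(Y_0,\dots,Y_{j-1})\equiv A_j\pmod{\lambda\pi}$, and define $Y_j$ by $Z_j=E_{j+1}+\lambda Y_j$. Lemma~\ref{lemD} gives $Y_j\equiv x_j\pmod\pi$, which allows the induction to continue. Then
\[
\cO(\cW)=R\bigl[Y_0,\dots,Y_{s-1},Z_0^{-1},\dots,Z_{s-1}^{-1}\bigr],
\]
because the two rings agree after inverting $p$ and after $p$-adic completion.
\end{remark}

\section{The universality}\label{secuniv}

\begin{proof}[Proof of Theorem~\ref{thmgeneric}]
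Clearly (a) implies (b), and (b) is equivalent to (c) by Proposition~\ref{propfield}. Assume (c).

\smallskip
\emph{Step 1: the resolution.}
Write $T=T_0\times\Ga^l$, and let $\cT$ be the standard model. Proposition~\ref{propfield} gives a homomorphism $\U(K[G])\to T_0$ sending $\gamma$ to $t$. Choose also a finite \'etale $K$-algebra $K_1$ and a surjection $\U(K_1)\to T_0$. Let $R_1$ be the integral closure of $R$ in $K_1$, and put
\[
\Lambda=R[G]\times R_1,\qquad P=\U(\Lambda)\times\Ga^l .
\]
By \S\ref{secneron}, we obtain a generically surjective homomorphism $\rho\colon P\to\cT$ with $\rho(\gamma)=t$. Here $\U(R[G])$ is regarded as a factor of $P$.

Apply Lemma~\ref{lemperturb} to $f_0=\rho\circ\Theta_\gamma$, with $\Theta_\gamma$ as in \eqref{eqThetagamma}. It gives a homomorphism $\phi=\Theta_\gamma\cdot g\colon\fW\to\widehat P$ such that $\phi(\be)=\gamma$ and $f=\rho\circ\phi$ is nondegenerate. Proposition~\ref{propalg} then gives a resolution $\cW\to\cV$ with Witt reduction and with the required generic fiber.

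It remains to find a point \eqref{eqequivariant} for every $G$-torsor $\spec C\to\spec B$ with $B$ semilocal.

\smallskip
\emph{Step 2: reduction to a congruence.}
By \S\ref{sectorsors}, the torsor is pulled back along a map $\spec B\to\U(R[G])/G$. This map factors through a semilocalization of the smooth affine scheme $\U(R[G])/G$. We may therefore assume that $B$, and hence $C$, is flat over $R$.

Choose generators $h_1,\dots,h_k$ of the $\cO(\cT)$-algebra $\cO(\cW)$, and $n\ge1$ with $p^nh_i\in\cO(\cT)$ for all $i$. Suppose that $z\in\cT(C)$ is congruent modulo $p^n$ to the image of a point of $\cW(C/p^n)$. Then each function $p^nh_i$ takes a value in $p^nC$ at $z$. Since $C$ is flat, $z$ lies in the subgroup $\cW(C)\subset\cT(C)$.

\smallskip
\emph{Step 3: adjusting a normal basis.}
Choose $y_0\in W_s(C/p)$ with $\sigma(y_0)=y_0+1$. Lift $\wp(y_0)\in W_s(B/p)$ to $v\in W_s(B/p^n)$. By \eqref{eqfiber}, the pair $(y_0,v)$, with the last $d-s$ coordinates equal to zero, defines a point $y\in\fW(C/p^n)$ with $\sigma(y)=y\oplus\be$. Thus $\sigma(\phi(y))=\phi(y)\gamma$.

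By the normal basis theorem, there is $u\in P(C)$ with $\sigma(u)=u\gamma$. The point $\phi(y)u^{-1}\in P(C/p^n)$ is $\sigma$-invariant, so it lies in $P(B/p^n)$. The units of the semilocal ring $\Lambda\otimes_RB$ surject onto the units of each of its quotients. Hence $P(B)\to P(B/p^n)$ is surjective. After multiplying $u$ by a point of $P(B)$, we may assume that $u\equiv\phi(y)\pmod{p^n}$.

Now $z=\rho(u)$ satisfies $\sigma(z)=zt$ and $z\equiv f(y)\pmod{p^n}$. Since $f$ factors through $\widehat\cW$, Step~2 gives $z\in\cW(C)$.
\end{proof}

\section{The least dimension}\label{secdim}

\subsection{The upper bound}
The following construction is essentially Ledet's; see \cite{Le,FF}.

\begin{lemma}\label{lemledet}
There is a $K$-torus $T$ of dimension $\delta$ with a point $t\in T(K)$ of order $p^s$ such that $\alpha_t$ factors through a permutation module.
\end{lemma}

\begin{proof}
The group $\Gamma$ is the product of a group of order $p^a$ and a cyclic group $\langle\tau\rangle$ of order $m$. Let $\Phi_n$ be the $n$th cyclotomic polynomial, and put $\Psi(z)=(z^m-1)/\Phi_m(z)$. The ideal $X=\Psi(\tau)\Z[\Gamma]$ has rank $\varphi(m)p^a$. The residue of $\tau$ in $\mathbb F_p^\times$ has order $m$, so it is not a root of $\Psi$. Hence the map $\Z[\Gamma]\to\mu_{p^s}$, $h\mapsto h(\zeta)$, is still surjective on $X$. Take the torus with character lattice $X$.
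\end{proof}

\subsection{The lower bound}\label{seclower}
Let $T$ be a connected affine commutative $K$-group, let $t\in T(K)$ have order $p^s$, and put $X=X^*(T)$. Using $\zeta$, we view $\alpha_t$ as a surjection $\alpha\colon X\to\Z/p^s$ with $\alpha(hx)=\chi(h)\alpha(x)$.

If $p=2$ and $s\ge2$, let $\epsilon$ be the character with values $\pm1$ that is congruent to $\chi$ modulo $4$. Otherwise let $\epsilon=1$. Put $X'=X\otimes\epsilon$ and $\chi'=\epsilon\chi$. Then
\begin{equation}\label{eqalpha}
\alpha(hx)=\chi'(h)\alpha(x)\qquad(x\in X',\ h\in\Gal(\overline K/K)).
\end{equation}
The image $\Gamma'$ of $\chi'$ is cyclic. Its order is $mp^r$, where $r=a-1$ in the special case and $r=a$ otherwise.

\begin{proposition}\label{proplower}
We have $\rank X\ge\varphi(m)p^r$. If $\alpha_t$ factors through a permutation module, then $\rank X\ge\delta$.
\end{proposition}

\begin{proof}
Choose $h$ such that $\chi'(h)$ generates $\Gamma'$. Represent $\chi'(h)$ by an integer $c>1$, with $c\equiv1\pmod4$ if $p=2$. Since $h$ has finite order on $X'$, its minimal polynomial $Q$ is a product of distinct cyclotomic polynomials. By \eqref{eqalpha}, $p^s$ divides $Q(c)$.

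The order of $c$ modulo $p$ is $m$. So $p$ divides $\Phi_n(c)$ only when $n=mp^j$ for some $j\ge0$, and
\[
v_p(\Phi_m(c))=v_p(c^m-1),\qquad v_p(\Phi_{mp^j}(c))=1\quad(j\ge1).
\]
We claim that at least $r+1$ of the polynomials $\Phi_{mp^j}$ divide $Q$. This is clear if $r=0$. If $r\ge1$, then $v_p(c^m-1)=s-r\ge1$, so $r$ such factors contribute at most $(s-r)+(r-1)<s$ to $v_p(Q(c))$. This proves the claim, and therefore
\[
\rank X\ge\deg Q\ge\sum_{j=0}^r\varphi(mp^j)=\varphi(m)p^r .
\]

For the second assertion we may assume that $p=2$, so that $\delta=|\Gamma|$. By Proposition~\ref{propfield}, $\alpha_t$ factors through $\alpha_\gamma\colon\Z[\mu_{2^s}]\to\mu_{2^s}$. Choose $x\in X$ with $\alpha(x)$ odd, and let $\sum n_\xi[\xi]$ be its image in $\Z[\mu_{2^s}]$. The sum of the $n_\xi$ over the primitive roots $\xi$ is odd. These roots form a union of free $\Gamma$-orbits, so the sum over one of the orbits is odd. Projecting to that orbit gives an equivariant map $X\to\Z[\Gamma]$ whose image contains an element of odd augmentation. Such an element is a unit in the local ring $\Z_2[\Gamma]$. Hence the image has rank $|\Gamma|$.
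\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain} and Theorem~\ref{thmnonuniversal}\textup{(a)}]
Consider a resolution of dimension $d$ over $R$. Since $p\notin R^\times$, the scheme $\cW$ has a geometric fiber of characteristic $p$. This fiber is the product of a torus, which has no point of order $p$, and a connected unipotent group, which is killed by $p^d$. It contains a point of order $p^s$, so $d\ge s$. Proposition~\ref{proplower}, applied to $\cW_K$, now gives Theorem~\ref{thmnonuniversal}(a). Together with Proposition~\ref{propfield}, it also shows that (a) implies (c) in Theorem~\ref{thmmain}.

Clearly (b) implies (a). Assume (c), and put $K_0=K\cap\Q(\zeta)$. Then $[K_0(\zeta):K_0]=[K(\zeta):K]$, and $R$ contains the ring of integers $R_0$ of $K_0$ because it is normal. Let $T$ be the $K_0$-torus of Lemma~\ref{lemledet}. Apply Theorem~\ref{thmgeneric} over $R_0$ to $T\times\Gm^{d-\delta}$, and change base to $R$. This gives (b).
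\end{proof}

\begin{example}
For $p^s=4$, a lift over $\Z$ is easy to write down. Multiplication of the elements $1+(i-1)x+2y$ defines the group law
\[
(x,y)\cdot(x',y')=(x+x'-2xx'+2xy'+2x'y,\ \ y+y'-xx'+2yy')
\]
on $\spec\Z\bigl[x,y,((1-x+2y)^2+x^2)^{-1}\bigr]$. Modulo $2$ this is the addition of $W_2$. The point $(1,0)$ corresponds to $i$ and has order $4$.
\end{example}

\section{The special case}\label{secspecial}

From now on $p=2$, $s\ge2$ and $-1\in\Gamma$. In the notation of \S\ref{seclower}, we have $\delta=2^{r+1}$, and $\Gamma'$ is the group of classes congruent to $1$ modulo $2^{s-r}$, where $s-r\ge2$. Also $i\notin K$.

We show that a group of dimension less than $\delta$ with a point of order $2^s$ must map to the norm one torus of $K(i)/K$. This leads to a parity obstruction.

\subsection{A bound for the averaging operator}
For a finite group $H$, put $e_H=|H|^{-1}\sum_{h\in H}h$. We need a bound for the denominator of $e_H$ on a lattice that depends only on the rank.

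\begin{proposition}\label{propaverage}
Let $H$ be a finite $2$-group, and let $M$ be a $\Z_2[H]$-lattice of rank less than $2^{r+1}$. Then $2^re_HM\subset M$.
\end{proposition}

\begin{proof}
Let $M$ and $N$ be any two full lattices in a finite-dimensional $\Q_2$-vector space $V$. There is a basis $(v_i)$ of $M$ such that $(2^{n_i}v_i)$ is a basis of $N$, with integers $n_1\ge n_2\ge\cdots$. Call the $n_i$ the \emph{exponents} of $(M,N)$, and put $S(M,N)=\sum_i2^{n_i}$.

For $j\in\Z$, put $M_j=M\cap2^{-j}N$ and $Q_j=M_j/M_{j-1}$. Multiplication by $2^j$ embeds $Q_j$ in $N/2N$. Its dimension $q_j$ is the number of exponents $n_i\ge j$. It follows that each $n_i$ is a nondecreasing function of $M$, and that
\begin{equation}\label{eqS}
S(M,N)=\sum_{j\in\Z}2^{j-1}q_j .
\end{equation}

\emph{Claim.} Let $z$ be an involution of $V$ preserving $M$ and $N$. Put $e=(1+z)/2$ and $N^+=N\cap eV$. Then $S(eM,N^+)\le S(M,N)$.

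Let $c_j=\dim(1+z)Q_j$. We have $2^{j+1}eM_j=2^j(1+z)M_j\subset N^+$, and the image of this lattice in $N^+/2N^+\subset N/2N$ has dimension $c_j$. So all exponents of $(eM_j,N^+)$ are at most $j+1$, and exactly $c_j$ of them equal $j+1$.

Next, $eM_j/eM_{j-1}$ is a quotient of $Q_j/(1-z)Q_j$. It is therefore killed by $2$ and has dimension at most $q_j-c_j$. So on passing from $eM_j$ to $eM_{j-1}$, at most $q_j-c_j$ exponents decrease, each by $1$. Each such decrease lowers $S$ by at most $2^{j-1}$, unless the exponent was $j+1$, in which case it lowers $S$ by $2^j$. Hence
\[
S(eM_j,N^+)-S(eM_{j-1},N^+)\le2^{j-1}(q_j-c_j)+2^{j-1}c_j=2^{j-1}q_j .
\]
We have $M_j=M$ for large $j$, and $S(eM_j,N^+)\to0$ as $j\to-\infty$. Summing over $j$ and using \eqref{eqS} proves the claim.

Now suppose that $H$ acts on $V$ and preserves $M$ and $N$. If $H\ne1$, apply the claim to a central element $z$ of order $2$. The group $H/\langle z\rangle$ acts on $eV$ and preserves $eM$ and $N^+$. By induction on $|H|$, we get $S(e_HM,N\cap V^H)\le S(M,N)$. For $N=M$ the right side is $\rank M<2^{r+1}$. So all exponents of $(e_HM,M\cap V^H)$ are at most $r$, as required.
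\end{proof}

\begin{corollary}\label{corchar}
Let $T$ be a connected affine commutative $K$-group of dimension less than $\delta$, and let $t\in T(K)$ have order $2^s$. Then $T$ has a character $x$ defined over $K(i)$, with conjugate $x^{-1}$, such that $x(t)$ has order $2^{s-r}$.
\end{corollary}

\begin{proof}
We must find a Galois-invariant $x\in X'$ such that $\alpha(x)$ has $2$-adic valuation $r$. Taking invariants commutes with $\otimes\,\Z_2$, so it suffices to find $x$ in $M=X'\otimes\Z_2$. Let $\Delta$ be a finite quotient of the Galois group through which $\chi'$ and the action on $X'$ factor. Let $H$ be a Sylow $2$-subgroup of $\Delta$, and choose a chain $1=H_0\subset\dots\subset H_n=H$ with successive indices $2$.

Lift $\alpha$ to a linear form $\beta\colon M\to\Z_2$, and extend it to $M\otimes\Q_2$. Choose $x_0\in M$ with $\beta(x_0)$ a unit, and put $x_j=e_{H_j}x_0$. By Proposition~\ref{propaverage}, $2^rx_j\in M$ for all $j$.

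We show by induction that $\beta(x_j)$ is a unit. Take $h\in H_{j+1}\setminus H_j$, so that $x_{j+1}=(x_j+hx_j)/2$. Let $c\equiv1\pmod4$ be an integer representing $\chi'(h)$. Applying \eqref{eqalpha} to $2^rx_j$ gives $\beta(hx_j)\equiv c\beta(x_j)\pmod{2^{s-r}}$. Since $s-r\ge2$, we get $\beta(hx_j)\equiv\beta(x_j)\pmod4$. Thus $\beta(x_{j+1})\equiv\beta(x_j)\pmod2$.

So $x'=2^rx_n$ lies in $M^H$, and $\alpha(x')$ has valuation $r$. Put $x=\sum_{h\in\Delta/H}hx'\in M^\Delta$. As $\chi'\equiv1\pmod{2^{s-r}}$, we have $\alpha(x)=[\Delta:H]\,\alpha(x')$, which also has valuation $r$.
\end{proof}

\subsection{The parity obstruction}
We now assume that $R$ is a discrete valuation ring which is totally ramified in $L$.

\begin{proposition}\label{propparity}
If there is a resolution of dimension less than $\delta$ over $R$, then $2^s\mid e_L$.
\end{proposition}

\begin{proof}
Let $T=\cW_K$, let $t\in\cW(R)$ be the image of $1\in G$, and let $x$ be as in Corollary~\ref{corchar}. Let $R'$ be the valuation ring of $K(i)$ above $R$, and let $v'$ be its normalized valuation. Then $v'$ takes even values on $K^\times$.

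The nonzero function $1+x$ on $T_{K(i)}$ has conjugate $x^{-1}(1+x)$. So its divisor descends to $T$. Let $Z$ be the closure of the descended divisor in $\cW$. It is a Cartier divisor, since $\cW$ is regular. On the regular scheme $\cW_{R'}$, the divisor $\operatorname{div}(1+x)-Z_{R'}$ is supported on the special fiber. That fiber is integral, so this divisor is $n$ times the special fiber for some $n\in\Z$.

Let $z\in\cW(R)$ be a section with $1+x(z)\ne0$. A local equation of $Z$ takes a value in $K^\times$ at $z$. Pulling back along $z$, we therefore find
\[
v'(1+x(z))\equiv n\pmod2 .
\]
For the identity section the left side is $v'(2)$, so $n$ is even. For $z=t$, the root of unity $x(t)$ has order $2^{s-r}\ge4$. Since $[L:K(i)]=2^r$, the left side is then
\[
\frac{v'(2)}{2^{s-r-1}}=\frac{e_L}{2^{s-1}} .
\]
Hence this integer is even.
\end{proof}

\subsection{The exceptional resolutions}

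\begin{proposition}\label{propexceptional}
If $2^s\mid e_L$, then for every $d\ge\max(s,\delta/2)$ there is a resolution of dimension $d$ over $R$ with Witt reduction.
\end{proposition}

\begin{proof}
Denote the action of $-1\in\Gamma$ by a bar, and let $L^+$ be its fixed field. Let $\Lambda$ be the integral closure of $R$ in $L$. The normalized valuation of $1+\zeta$ in $L$ is $e_L/2^{s-1}$, which is even. Since $L/L^+$ is totally ramified of degree $2$, there is $c\in L^+$ such that $q=(1+\zeta)/c$ is congruent to $1$ modulo the maximal ideal of $\Lambda$. We have $q/\bar q=\zeta$, and so $q^{2^s}=\bar q^{\,2^s}$.

Let $T_0\subset\U(L)$ be the $K$-torus defined by $z\bar z=1$. It has dimension $\delta/2$ and contains the point $t=\zeta$. Put $l=d-\delta/2$, and let $\cT$ be the standard model of $T_0\times\Ga^l$. The surjection $\U(L)\to T_0$, $z\mapsto z/\bar z$, gives a generically surjective homomorphism
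\[
\rho\colon\U(\Lambda)\times\Ga^l\longrightarrow\cT,\qquad\rho(q)=t .
\]

The unit $\Theta_q\in\widehat\Lambda\langle x\rangle^\times$ is a morphism of formal schemes $\fW\to\widehat{\U(\Lambda)}$. Put $f_0=\rho\circ\Theta_q$, so that $f_0(\be)=t$. Since $\widehat R\langle x,x'\rangle$ is flat over $R$, the identity $f_0(x\oplus x')=f_0(x)f_0(x')$ may be checked after inverting $2$, inside $\U(L)$. There $f_0=\Theta_q/\Theta_{\bar q}$, so the identity holds by Proposition~\ref{propTheta}. Now apply Lemma~\ref{lemperturb} and Proposition~\ref{propalg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnonuniversal}\textup{(b)}]
If $2^s\mid e_L$, combine Theorem~\ref{thmnonuniversal}(a) with Proposition~\ref{propexceptional}. Otherwise, Theorem~\ref{thmnonuniversal}(a) and Proposition~\ref{propparity} show that every resolution has dimension at least $\max(s,\delta)$. By Theorem~\ref{thmmain}, this value is attained with Witt reduction.
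\end{proof}

\begin{example}
Let $p^s=8$, and let $K_0$ be the fraction field of $W(\overline{\mathbb F}_2)$. Here $\delta=4>s$ and $e_L=4$, so \eqref{eqASW} does not lift over $W(\overline{\mathbb F}_2)$. Let $K$ be a quadratic extension of $K_0$ not contained in $K_0(\zeta_8)$. Then $\delta=4$ and $e_L=8$. Over the valuation ring of $K$, the sequence \eqref{eqASW} has a lift, but it has no universal lift.
\end{example}

\end{document}
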